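\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\rd}{{\rm d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\title[Sharp decay in the Euler--alignment system]{Sharp decay rates in the Euler--alignment system with interaction forces and singular communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

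\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine how fast classical solutions of the pressureless Euler--alignment system with an interaction potential converge to a flock. For $(\lambda,\Lambda)$-convex potentials in any dimension, we consider communication weights that are comparable to $r^{-\alpha}$ near the origin, $0<\alpha<3$, and satisfy $\int^\infty r\psi(r)\,dr=\infty$. The density converges to a traveling Dirac mass at the exact rate $t^{-1/\alpha}$ in every Wasserstein distance $\rd_p$, $1\le p\le\infty$, and the velocity aligns uniformly at the optimal rate $t^{-1-1/\alpha}$. The upper bounds depend on the data only through their size, and no bound of this kind holds for $\alpha\ge3$. For the Coulomb--quadratic potential on the line, we prove exponential convergence in $L^\infty$ for every nonzero, nonincreasing, locally integrable weight. These results answer the questions on optimal rates and on $L^\infty$ convergence raised by Carrillo, Choi, Koo and Tse.
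\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behavior of the Euler--alignment system
\begin{equation}\label{sys}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (t,x)\in\R_+\times\R^d,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\rho\,\nabla W\star\rho+\rho\int_{\R^d}\psi(|x-y|)(u(y)-u(x))\,\rho(dy).
\end{aligned}
\end{equation}
The density $\rho$ has unit mass, $u$ is the velocity, the potential $W$ is even, and the communication weight $\psi:(0,\infty)\to[0,\infty)$ is nonincreasing. System \eqref{sys} is the hydrodynamic version of the Cucker--Smale model \cite{CS07} with pairwise forces; see \cite{Shv21} for background. Alignment dissipates energy, so one expects the velocity to become constant and the density to approach a minimizer of the interaction energy.

We consider the two classes of potentials studied by Carrillo, Choi, Koo and Tse \cite{CCKT}:
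\begin{itemize}
\item in any dimension, the $(\lambda,\Lambda)$-\emph{convex} potentials, namely those $W\in C^1(\R^d)$ for which
\begin{equation}\label{convex}
\lambda|x-y|^2\le(\nabla W(x)-\nabla W(y))\cdot(x-y)\le\Lambda|x-y|^2,\qquad x,y\in\R^d,
\end{equation}
with $0<\lambda\le\Lambda<\infty$;
\item on the line, the \emph{Coulomb--quadratic} potential
\begin{equation}\label{coulomb}
W(x)=-|x|+\tfrac12x^2 .
\end{equation}
\end{itemize}

Bounded weights are by now well understood. For quadratic $W$, Shu and Tadmor \cite{ST20} proved exponential convergence in $L^2$ and $L^\infty$ under the tail condition
\begin{equation}\label{tail}
\int_1^\infty r\psi(r)\,dr=\infty ,
\end{equation}
and in \cite{ST21} they obtained sub-exponential decay for more general convex potentials. Exponential $L^2$ decay under \eqref{convex} and $\inf\psi>0$ was proved in \cite{CCKT}. More recently, Ha and Wang \cite{HW26} obtained exponential $L^2$ decay for the kinetic model with bounded weights that decay no faster than $r^{-2}$. They allow certain nonconvex potentials and noncompact data with an exponential energy moment.

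Less is known when $\psi(r)$ blows up like $r^{-\alpha}$ at the origin. The best results we know of are the three theorems of \cite{CCKT}. For $d=1$, $\alpha<1$ and $W$ as in \eqref{convex}, the support shrinks exactly like $t^{-1/\alpha}$, and the velocity fluctuation is $O(t^{1-1/\alpha})$. For $d\ge1$, $\alpha<2$ and $\inf\psi>0$, positions and velocities converge in $L^2$ at the rate $O(t^{1/2-1/\alpha})$. For \eqref{coulomb} and $\alpha<1$, they converge in $L^2$ at algebraic rates. The authors ask whether the last two results are optimal, and whether $L^\infty$ convergence holds in several dimensions for nonquadratic $W$.

We answer these questions as follows.
\begin{itemize}
\item \emph{Convex potentials.} Convergence holds in $L^\infty$ in every dimension under \eqref{tail}. The sharp rates are $t^{-1/\alpha}$ for the density and $t^{-1-1/\alpha}$ for the velocity.
\item \emph{Range of singularities.} The upper bounds hold for all $0<\alpha<3$, uniformly over data of bounded size. For $\alpha\ge3$ there is no uniform rate at all.
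\item \emph{Coulomb--quadratic potential.} An integrable singularity does not lead to algebraic decay. The convergence is exponential, in $L^\infty$.
\end{itemize}

As in \cite{CCKT}, the results are a priori statements about global solutions, which we now define. Let $\rho_0$ be a probability measure with compact support $\Omega$. A \emph{global classical solution} is a pair $(\rho,u)$ with a flow $\eta\in C^2([0,\infty);C(\Omega;\R^d))$ such that
\[
\eta(0,a)=a,\qquad \rho(t)=\eta(t,\cdot)\#\rho_0,\qquad v(t,a):=\pa_t\eta(t,a)=u(t,\eta(t,a)).
\]
We require that $u(t,\cdot)$ be Lipschitz on $\supp\rho(t)$, locally uniformly in $t$, and that for every $t$
\begin{equation}\label{lagr}
\pa_tv(a)=-(\nabla W\star\rho)(\eta(a))+\lim_{\e\to0}\int_{|\eta(a)-\eta(b)|>\e}\psi(|\eta(a)-\eta(b)|)(v(b)-v(a))\,\rho_0(db)
\end{equation}
in $L^1(\rho_0)$. The principal value matters only for strongly singular weights. The definition covers both smooth solutions and collision-free particle systems. We write $\rd_p$ for the $p$-Wasserstein distance and set
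\[
u_\infty:=\int u_0\,d\rho_0,\qquad \eta_c(t):=\int x\,\rho_0(dx)+tu_\infty .
\]

\subsection{Main results}

\subsubsection{$(\lambda,\Lambda)$-convex potentials in any dimension}
Near the origin we assume
\begin{equation}\label{upper}
\psi(r)\le Br^{-\alpha}\quad\text{for }0<r\le1,\qquad\text{where }0\le\alpha<3 .
\end{equation}
For the sharp rates we also assume that, for some $A>0$,
\begin{equation}\label{lower}
\psi(r)\ge Ar^{-\alpha}\quad\text{for }0<r\le1 .
\end{equation}

\begin{theorem}\label{thm1}
Let $d\ge1$, and assume \eqref{convex}, \eqref{tail} and \eqref{upper}. Let $(\rho,u)$ be a global classical solution of \eqref{sys} with $\diam\Omega+\diam u_0(\Omega)\le M_0$. Then
\[
\rd_\infty(\rho(t),\delta_{\eta_c(t)})+\|u(t)-u_\infty\|_{L^\infty(\rho(t))}\to0\quad\text{as }t\to\infty .
\]
Moreover, the following estimates hold with $C,c>0$ depending only on $d,\lambda,\Lambda,\psi,\alpha$ and $M_0$.
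\begin{itemize}
\item[(i)] If $\alpha=0$, then
\[
\rd_\infty(\rho(t),\delta_{\eta_c(t)})+\|u(t)-u_\infty\|_{L^\infty(\rho(t))}\le Ce^{-ct}.
\]
\item[(ii)] If $0<\alpha<3$, then
\[
\rd_2(\rho(t),\delta_{\eta_c(t)})+\|u(t)-u_\infty\|_{L^2(\rho(t))}\le C(1+t)^{-1/\alpha}.
\]
\item[(iii)] If $0<\alpha<3$ and \eqref{lower} holds, then
\[
\rd_\infty(\rho(t),\delta_{\eta_c(t)})\le C(1+t)^{-1/\alpha},\qquad \|u(t)-u_\infty\|_{L^\infty(\rho(t))}\le C(1+t)^{-1-1/\alpha}.
\]
Both rates are attained whenever $\rho_0$ is not a Dirac mass:
\[
\liminf_{t\to\infty}t^{1/\alpha}\,\rd_1(\rho(t),\delta_{\eta_c(t)})>0,\qquad \limsup_{t\to\infty}t^{1+1/\alpha}\|u(t)-u_\infty\|_{L^1(\rho(t))}>0 .
\]
In that case $\rd_p(\rho(t),\delta_{\eta_c(t)})=\Theta(t^{-1/\alpha})$ for every $p\in[1,\infty]$.
\end{itemize}
\end{theorem}

\begin{remark}
Compared with \cite[Theorem 1.3]{CCKT}, the exponent $\frac1\alpha-\frac12$ is replaced by the optimal ones, $L^2$ by $L^\infty$, the assumption $\inf\psi>0$ by \eqref{tail}, and $\alpha<2$ by $\alpha<3$. That theorem does not require compact support; see Remark \ref{rem:noncompact} for such data. The range $\alpha<3$ contains every locally integrable power in dimensions $d\le3$, and every fractional Laplacian kernel in dimension one.

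The main content of Theorem \ref{thm1} is in (ii) and (iii). Part (i) is only a small step beyond \cite{HW26}, whose argument already controls the energy along characteristics for bounded weights with algebraic tails.
\end{remark}

\begin{remark}
For $d=1$ and $0<\alpha<1$, \cite[Theorem 1.1]{CCKT} shows under \eqref{convex}, \eqref{upper} and \eqref{lower} that the support shrinks to a point, without any tail condition. After some time we may therefore replace $\psi$ by $\max\{\psi,\psi(1)\}$, and (iii) applies with constants depending on the solution. This improves the velocity estimate of that theorem by a factor $t^{-2}$.

For $d\ge2$ some tail condition is necessary. If $W=\frac12|x|^2$ and $\psi=0$ on $[2,\infty)$, two equal masses at $\pm2(\cos t,\sin t,0,\dots,0)$ rotate forever. We do not know whether \eqref{tail} can be weakened to $\psi>0$.
\end{remark}

\subsubsection{The threshold $\alpha=3$}
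The restriction on $\alpha$ in Theorem \ref{thm1} cannot be removed, in any dimension. For $\alpha\ge3$, a dense row of particles behaves like a rigid rod.

\begin{theorem}\label{thm2}
Let $d\ge1$, $\alpha\ge3$, $W(x)=\frac12|x|^2$ and $\psi(r)=1+r^{-\alpha}$. The data $\rho_0^N=\frac1N\sum_{i=1}^N\delta_{ie_1/N}$, $u_0^N=0$ generate global classical solutions, and
\[
\lim_{N\to\infty}\rd_2^2\big(\rho^N(t),\delta_{\eta_c^N(t)}\big)=\frac1{12}\qquad\text{for every }t\ge0 .
\]
\end{theorem}

This rules out decay estimates that depend only on the size of the data. It does not determine the rate of an individual solution when $\alpha\ge3$, which we leave open.

\subsubsection{The Coulomb--quadratic potential in one dimension}

\begin{theorem}\label{thm3}
Let $d=1$ and let $W$ be given by \eqref{coulomb}. Assume that $0<\int_0^1\psi(r)\,dr<\infty$. Let $(\rho,u)$ be a global classical solution of \eqref{sys} such that $\rho_0$ has no atoms, and set $\rho_\infty(t):=\frac12\mathbf 1_{[\eta_c(t)-1,\eta_c(t)+1]}$. Then there are $C,c>0$ such that
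\[
\rd_\infty(\rho(t),\rho_\infty(t))+\|u(t)-u_\infty\|_{L^\infty(\rho(t))}\le Ce^{-ct},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
Exponential convergence was known for constant weights \cite{CCZ16} and for bounded weights \cite[Theorem 1.2(i)]{CCKT}. For $\psi(r)\le Br^{-\alpha}$ with $0<\alpha<1$, \cite[Theorem 1.2(ii)]{CCKT} gives $\rd_2=O(t^{\frac12-\frac3{4\alpha}})$. Theorem \ref{thm3} needs no power-law bound, and $\psi$ may have compact support.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:pre} contains the two tools that handle the singularity. One is an approximate maximum principle, which shows that interactions within a set of small mass have a small effect in $L^\infty$. The other is a multiplier for the virial identity that is constant on dense clusters. Both work for arbitrary measures when $\alpha<3$. Section \ref{sec:ub} bounds the support and proves the energy decay. Section \ref{sec:convex} shows that the motion eventually becomes overdamped, and proves Theorems \ref{thm1} and \ref{thm2}. Section \ref{sec:coulomb} proves Theorem \ref{thm3} and does not use the two tools.

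\section{Preliminaries}\label{sec:pre}

\subsection{Lagrangian notation, conservation laws and energy dissipation}
For a function $f$ on $\Omega$ we write $f_a=f(a)$ and $f_{ab}=f_a-f_b$. We also set
\[
\psi_{ab}:=\psi(|\eta_{ab}|),\qquad F_a:=\int\nabla W(\eta_{ab})\,db .
\]
Integrals over labels, the norms $\|\cdot\|_p$ and the product $\lal\cdot,\cdot\ral$ refer to $\rho_0$. For $S\subset\Omega$ we put $|S|:=\rho_0(S)$. Since $u$ is Lipschitz, $\eta(t,\cdot)$ is injective. The diagonal $a=b$ is omitted from integrals containing $\psi_{ab}$.

Testing \eqref{lagr} with a bounded $\theta:\Omega\to\R^d$ and symmetrizing gives
\begin{equation}\label{weak}
\lal\theta,\dot v\ral=-\lal\theta,F\ral-\frac12\lim_{\e\to0}\iint_{|\eta_{ab}|>\e}\psi_{ab}\,\theta_{ab}\cdot v_{ab}\,da\,db .
\end{equation}
Constant $\theta$ yields conservation of momentum. By Galilean invariance we assume from now on that
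\[
\int\eta_a\,da=\int v_a\,da=0 .
\]
Then
\begin{equation}\label{euler}
\rd_p(\rho(t),\delta_{\eta_c(t)})=\|\eta(t)\|_p,\qquad \|u(t)-u_\infty\|_{L^p(\rho(t))}=\|v(t)\|_p .
\end{equation}

Until the end of Section \ref{sec:proof1} we work under the hypotheses of Theorem \ref{thm1}. We take $W(0)=0$ and exclude the trivial case of a Dirac mass. Note that \eqref{tail} forces $\psi>0$. A constant is \emph{universal} if it depends only on $d,\lambda,\Lambda,\psi,\alpha,M_0$, and $C,c$ are universal unless stated otherwise. We fix
\[
\beta:=\max\{\alpha,5/2\}<3
\]
and write
\[
z_a:=(\eta_a,v_a),\qquad R:=\|\eta\|_\infty>0,\qquad V:=\|v\|_\infty,\qquad P:=\|z\|_\infty .
\]

By \eqref{convex}, $\nabla W$ is $\Lambda$-Lipschitz, and it is odd. Hence
\begin{equation}\label{force}
|F_a-\nabla W(\eta_a)|\le\Lambda\|\eta\|_2,\qquad |F_a|\le2\Lambda R,\qquad \lal\eta,F\ral\ge\lambda\|\eta\|_2^2 .
\end{equation}
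The energy and its dissipation are
\[
E:=\frac12\|v\|_2^2+\frac12\iint W(\eta_{ab})\,da\,db,\qquad \cD:=\frac12\iint\psi_{ab}|v_{ab}|^2\,da\,db .
\]
From \eqref{weak} with $\theta=v$, and from \eqref{convex}, we get
\begin{equation}\label{energy}
\dot E=-\cD,\qquad \cD\ge\psi(2R)\|v\|_2^2,\qquad \|v\|_2^2+\lambda\|\eta\|_2^2\le2E\le\|v\|_2^2+\Lambda\|\eta\|_2^2 .
\end{equation}

\subsection{An approximate maximum principle}
We will repeatedly split $\Omega$ into a core, which carries most of the mass, and a small remainder. Short-range interactions within the remainder admit no pointwise bound. The next lemma allows us to discard them.

\begin{lemma}\label{lem:max}
Let $0<\ell\le1$ and $L,\mu>0$. For $t\in[t_1,t_2]$, let $\cC(t)\subset\Omega$ be closed with $|\Omega\setminus\cC(t)|\le\mu$. For $a\notin\cC(t)$ put
\[
\cA_a:=-F_a+\int_{\cC(t)\cup\{b:\,|\eta_{ab}|>\ell\}}\psi_{ab}(v_b-v_a)\,db .
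\]
Let $h_a(t)=\varphi(v_a(t))+g_a(t)$, where $\varphi\in C^1(\R^d)$ is convex, $g_a$ is Lipschitz in $t$ uniformly in $a$, and $|g_{ab}|\le L|\eta_{ab}|$. Assume that $h(t_1)\le0$ on $\Omega$, that $h(t)\le0$ on $\cC(t)$, and that
\begin{equation}\label{sub}
\nabla\varphi(v_a)\cdot\cA_a+\dot g_a\le0\qquad\text{whenever $h_a(t)>0$ and $\dot g_a(t)$ exists.}
\end{equation}
Then, with $C$ depending only on $B$ and $\beta$,
\[
h\le CL\big(\ell^{\beta-\alpha}\mu\,(t_2-t_1)\big)^{1/\beta}\qquad\text{on }[t_1,t_2]\times\Omega .
\]
\end{lemma}

\begin{proof}
Put $\sigma:=B\ell^{\beta-\alpha}L^\beta$. By Fubini's theorem, for a.e.\ $t$ the derivative $\dot h_a(t)$ exists for a.e.\ $a$. We consider only such times.

\smallskip\noindent\emph{Step 1: The flux through a level.}
Fix $k>0$ and let
\[
S:=\{h>k\},\qquad m_+(\delta):=|\{k<h\le k+\delta\}|,\qquad m_-(\delta):=|\{k-\delta\le h\le k\}| .
\]
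The compact sets $\overline S$ and $\cC$ are disjoint, so $\psi_{ab}$ is bounded on $S\times\cC$. By \eqref{lagr}, \eqref{sub} and the convexity of $\varphi$,
\[
\int_S\dot h_a\,da\le\limsup_{\e\to0}\int_S\int_{b\notin\cC,\ \e<|\eta_{ab}|\le\ell}\psi_{ab}\big(\varphi(v_b)-\varphi(v_a)\big)\,db\,da .
\]
The pairs in $S\times S$ cancel by antisymmetry. If $a\in S$ and $b\notin S$, then $h_{ab}>0$ and $\varphi(v_b)-\varphi(v_a)\le L|\eta_{ab}|-h_{ab}$. The integrand can thus be positive only if $|\eta_{ab}|>h_{ab}/L$, and then it is at most
\[
B\ell^{\beta-\alpha}L|\eta_{ab}|^{1-\beta}\le\sigma h_{ab}^{1-\beta}=\sigma(\beta-1)\int_{h_{ab}}^\infty\delta^{-\beta}\,d\delta .
\]
Therefore
\begin{equation}\label{flux}
\int_S\dot h_a\,da\le\sigma(\beta-1)\int_0^\infty m_+(\delta)\min\{m_-(\delta),\mu\}\,\delta^{-\beta}\,d\delta .
\end{equation}

\smallskip\noindent\emph{Step 2: A barrier for the distribution of $h$.}
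Set
\[
w:=(\sigma\mu(t_2-t_1))^{1/\beta},\qquad M:=\frac{\mu}{w^2},\qquad \Gamma(t):=2w+\frac{48}{3-\beta}\,\sigma\mu w^{1-\beta}(t-t_1),
\]
and define
\[
Q(t,k):=\int(h_a-k)_+\,da,\qquad \overline Q(t,k):=\frac M3(\Gamma(t)-k)_+^3,\qquad N(t):=\max_{k\ge0}(Q-\overline Q)(t,k).
\]
The function $N$ is Lipschitz and $N(t_1)=0$. Let $t$ be a point of differentiability of $N$, let $k$ be a maximizer, and put $y:=(\Gamma-k)_+$. The right derivative of $Q-\overline Q$ at a level $k'\in[0,w)$ is at least $-\mu+M(\Gamma-k')^2>0$. Hence $k\ge w$.

The convex function $Q(t,\cdot)$ is touched from above at $k$ by the $C^2$ function $\overline Q+N$. It is therefore differentiable there, and $|S|=My^2$. For $\delta\le w/2$, comparing the first-order Taylor remainders of $Q$ and $\overline Q$ at $k\pm2\delta$ gives
\begin{align*}
\delta\,m_+(\delta)&\le\int_S(k+2\delta-h_a)_+\,da=Q(k+2\delta)-Q(k)+2\delta|S|\le4My\delta^2,\\
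\delta\,m_-(\delta)&\le\int_{\Omega\setminus S}(h_a-k+2\delta)_+\,da=Q(k-2\delta)-Q(k)-2\delta|S|\le4M(y+2\delta)\delta^2 .
\end{align*}
Since also $m_+\le|S|$, we find
\[
m_+m_-\le(4My\delta)^2+8M\delta^2|S|=24M\delta^2|S|\qquad\text{for }\delta\le w/2 .
\]
For $\delta>w/2$ we use $m_+\min\{m_-,\mu\}\le\mu|S|$. In both cases
\[
m_+\min\{m_-,\mu\}\le24\mu|S|\min\{\delta^2/w^2,1\}.
\]
As $1<\beta<3$, \eqref{flux} now yields
\[
\int_S\dot h_a\,da\le\frac{48}{3-\beta}\,\sigma\mu w^{1-\beta}|S|=\pa_t\overline Q(t,k).
\]
With $S$ and $k$ frozen, $N(t')\ge\int_S(h_a(t')-k)\,da-\overline Q(t',k)$, with equality at $t'=t$. Thus $\dot N(t)\le0$. It follows that $N\le0$, so $Q(t,\Gamma(t))=0$. By continuity, $h\le\Gamma\le(2+\frac{48}{3-\beta})w$ everywhere.
\end{proof}

The conclusion resembles finite speed of propagation for the porous medium equation with fractional pressure, which Caffarelli and V\'azquez \cite{CV11} also proved with touching barriers.

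\subsection{A clustering multiplier}
The usual virial argument takes $\theta=\eta$ in \eqref{weak}. For $\alpha>2$, however, $\iint\psi_{ab}|\eta_{ab}|^2$ is not controlled by the energy. We replace $\eta$ by a nearby function that is constant on dense clusters. The minimization problem below is known in statistics as convex clustering \cite{HJBV}.

\begin{lemma}\label{lem:prox}
For each $\ell>0$ there is a $1$-Lipschitz map $T_\ell:L^2(\rho_0)\to L^2(\rho_0)$ such that $\theta=T_\ell f$ satisfies $|\theta-f|\le\ell$ and $|\theta_{ab}|\le|f_{ab}|$ almost everywhere. Moreover,
\begin{equation}\label{cluster}
\iint_{\theta_a\ne\theta_b}|f_{ab}|^{-s}\,da\,db\le C_s\,\ell^{-s}\qquad\text{for }0<s<1,
\end{equation}
where $C_s$ depends only on $s$.
\end{lemma}

\begin{proof}
Let $\theta$ minimize $\frac12\|\theta-f\|_2^2+\frac\ell2\iint|\theta_{ab}|\,da\,db$. We use two standard facts \cite{BC}. The proximal map of a continuous convex functional is $1$-Lipschitz. Also, the subdifferential chain rule holds for a continuous convex functional composed with a bounded linear map. The second fact provides an antisymmetric kernel $\chi(a,b)\in[-1,1]$, equal to $\sgn\theta_{ab}$ where $\theta_{ab}\ne0$, such that
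\[
f_a=\theta_a+\ell\int\chi(a,b)\,db
\]
outside a null set, which we discard. In particular $|\theta-f|\le\ell$. If $\theta_a>\theta_b$, then for each $b'$ either $\chi(a,b')=1$ or $\chi(b,b')=-1$. Hence $f_{ab}\ge\theta_{ab}>0$.

Fix $a$ and $r>0$, and put
\[
p:=|\{\theta\le\theta_a\}|,\qquad S:=\{b:\theta_b>\theta_a,\ f_b\le f_a+r\}.
\]
Then $f_a\le\theta_a+\ell(2p-1)$. Since $\chi$ integrates to zero over $S\times S$,
\[
|S|(f_a+r)\ge\int_Sf_b\,db\ge|S|\big(\theta_a+\ell p-\ell(1-p-|S|)\big)\ge|S|(f_a+\ell|S|).
\]
Thus $|S|\le r/\ell$. The set of pairs with $\theta_a\ne\theta_b$ and $|f_{ab}|\le r$ therefore has measure at most $\min\{1,2r/\ell\}$. Integrating this bound against $sr^{-s-1}\,dr$ gives \eqref{cluster}.
\end{proof}

\section{Uniform-in-time bounds and energy decay}\label{sec:ub}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:ub}
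Under the hypotheses of Theorem \ref{thm1}:
\begin{itemize}
\item[(i)] $P(t)\le C$ for all $t\ge0$;
\item[(ii)] $E(t)\le Ce^{-ct}$ if $\alpha=0$, and $E(t)\le C(1+t)^{-2/\alpha}$ if $0<\alpha<3$;
\item[(iii)] for every $\e>0$ we have $P\le\e$ after a time that depends only on $\e$ and universal constants.
\end{itemize}
\end{proposition}

\subsection{A dyadic virial estimate}
Let $E_j:=2^{-j}E(0)\le C2^{-j}$. The closed intervals
\[
J_j:=\{t\ge0:E_{j+1}\le E(t)\le E_j\},\qquad j\ge0,
\]
cover $[0,\infty)$, and $\int_{J_j}\cD\,dt\le E_j$.

\begin{lemma}\label{lem:virial}
If $J\subset J_j$ is an interval and $\omega:J\to[0,1]$ is nonincreasing, then
\[
E_j\int_J\omega\,dt\le C\int_J\omega\|v\|_2^2\,dt+CE_j^{1-\alpha/2}.
\]
\end{lemma}

\begin{proof}
We may assume that $J$ is compact. Let $\ell=\e\sqrt{E_j}$ with a small universal $\e$, and define $\theta$ componentwise by $\theta^i(t):=T_\ell\eta^i(t)$. By \eqref{force} and \eqref{energy}, we can fix $\e$ so that on $J$
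\[
\lal\theta,F\ral\ge\lambda\|\eta\|_2^2-C\e E_j\ge\frac{\lambda}{2\Lambda}E_j-\|v\|_2^2 .
\]
Since $\psi$ is nonincreasing and $\psi(r)\le B(r^{-\alpha}+1)$,
\[
\iint\psi_{ab}|\theta_{ab}|^2\,da\,db\le B\sum_{i=1}^d\iint_{\theta^i_a\ne\theta^i_b}\big(|\eta^i_{ab}|^{2-\alpha}+|\eta^i_{ab}|^2\big)\,da\,db\le CE_j^{1-\alpha/2}.
\]
Here we used Jensen's inequality if $\alpha\le2$, and \eqref{cluster} with $s=\alpha-2$ if $2<\alpha<3$.

The function $I:=\lal\theta,v\ral$ is Lipschitz on $J$, and $|I|\le CE_j$. Because $T_\ell$ is $1$-Lipschitz, $\dot I\le\|v\|_2^2+\lal\theta,\dot v\ral$ a.e. Now \eqref{weak}, together with the Cauchy--Schwarz and Young inequalities, gives
\[
\dot I\le2\|v\|_2^2-\frac{\lambda}{4\Lambda}E_j+CE_j^{-\alpha/2}\cD .
\]
We multiply by $\omega$ and integrate. As $\omega$ is monotone, $|\int_J\omega\dot I\,dt|\le2\sup_J|I|\le CE_j$. The lemma follows, since $E_j\le CE_j^{1-\alpha/2}$.
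\end{proof}

\subsection{Trapping at small energy}
We next show that the phase-space radius contracts once the energy is small relative to it. Put
\[
c_0:=\tfrac14\min\{1,\lambda\},\qquad C_0:=\max\{1,\Lambda\},\qquad K:=\sqrt{2C_0/c_0},\qquad c_1:=\frac1{16K},
\]
and
\[
\gamma(r):=\min\Big\{1,\ \psi(2Kr),\ \frac1{\psi(c_1r)}\Big\}.
\]

\begin{lemma}\label{lem:trap}
There are universal $c_*,C_*>0$ with the following property. Suppose that $r>0$, $P(t_0)\le r$ and
\[
E(t_0)\le E_*(r):=c_*r^2\min\{\gamma(r)^2,\ \gamma(r)^{2\beta-1}r^\beta\}.
\]
Then $P(t)\le Kr$ for $t\ge t_0$, and $P(t)\le r/2$ for $t\ge t_0+C_*/\gamma(r)$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:max} to the tangent planes of a convex Lyapunov function, in the spirit of the theory of invariant regions \cite{CCS77}. We choose a small universal $\e$ first and $c_*$ afterwards. In this proof $C$ is independent of $\e$, $c_*$ and $r$. Set
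\[
\kappa:=\e\gamma(r),\qquad \delta:=\e\kappa r,\qquad \tau:=2\e\kappa,\qquad q(x,v):=\tfrac12|v|^2+W(x)+\kappa\,x\cdot v .
\]
For small $\e$,
\begin{equation}\label{qconvex}
c_0|z|^2\le q(z)\le C_0|z|^2,\qquad q(z)-q(z_*)-\nabla q(z_*)\cdot(z-z_*)\ge c_0|z-z_*|^2 .
\end{equation}
We take the core $\cC(t):=\{b:|z_b|\le\e r\}$. For $t\ge t_0$ its complement has mass at most $\mu:=CE_*(r)/(\e r)^2$. If $c_*$ is small, then
\begin{equation}\label{small}
E(t)\le\delta^2,\qquad \mu\le\e\kappa\le\tfrac12 .
\end{equation}
Let $H(t):=\max_aq(z_a(t))$.

\smallskip\noindent\emph{Claim.} If $t_1\ge t_0$, $k\in[c_0r^2/8,C_0r^2]$ and $H(t_1)\le k$, then on $[t_1,t_1+\tau]$
\begin{equation}\label{boot}
H(t)\le k(t)+\delta^2,\qquad\text{where }k(t):=k-\e\kappa r^2(t-t_1).
\end{equation}

The claim implies the lemma. Indeed, it gives $H(t_1+\tau)\le k-\delta^2$. Starting from $k=C_0r^2$, we may iterate it with $k$ replaced by $\max\{k-\delta^2,c_0r^2/8\}$. Thus $H\le2C_0r^2$ for all $t\ge t_0$. Moreover, $H\le c_0r^2/4$ after a time $\tau(1+C_0r^2/\delta^2)\le C/(\e\kappa)$. By \eqref{qconvex}, these are the two assertions.

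\smallskip\noindent\emph{Proof of the claim.}
Let $[t_1,t_2]\subset[t_1,t_1+\tau]$ be the maximal interval on which \eqref{boot} holds. On it, $P\le Kr$ and $k(t)\ge c_0r^2/16$. Fix $z_*=(x_*,v_*)$ with $|z_*|\le Kr$, and set
\[
h_a:=q(z_*)+\nabla q(z_*)\cdot(z_a-z_*)-k(t).
\]
This has the form required in Lemma \ref{lem:max}, with $\varphi(v)=p\cdot v$, $p:=v_*+\kappa x_*$, $L=Cr$ and $\ell=1$. By convexity, $h(t_1)\le0$.

Suppose that $h_a(t)>0$. Then \eqref{qconvex} and \eqref{boot} give $c_0|z_a-z_*|^2\le\delta^2$ and $q(z_a)>c_0r^2/16$. Hence $|z_a|\ge5c_1r$. For small $\e$ it follows that
\[
a\notin\cC(t),\qquad |z_a-z_*|\le c_1r/2,\qquad |z_*|\ge4c_1r .
\]
We now verify \eqref{sub}. By \eqref{force} and \eqref{small}, $|F_a-\nabla W(x_*)|\le C\delta$. The terms without $\psi$ therefore satisfy
\[
-p\cdot F_a+(\nabla W(x_*)+\kappa v_*)\cdot v_a+\e\kappa r^2\le\kappa|v_*|^2-\lambda\kappa|x_*|^2+C\e\kappa r^2 .
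\]
Labels $b\notin\cC$ with $|\eta_{ab}|>1$ contribute at most $Cr^2\mu\le C\e\kappa r^2$. For $b\in\cC$, Young's inequality gives
\begin{equation}\label{coreterm}
p\cdot(v_b-v_a)\le-\tfrac12|v_*|^2+C(\kappa^2r^2+|v_b|^2).
\end{equation}
If $|v_*|\ge2c_1r$, the right side is at most $-\frac14|v_*|^2$, because $\kappa r,|v_b|\le\e r$. Otherwise $|x_*|\ge2c_1r$, so $|\eta_{ab}|\ge c_1r$ for $b\in\cC$. The last term in \eqref{coreterm} then contributes at most $C\psi(c_1r)(\kappa^2r^2+E)\le C\e\kappa r^2$. Since $\psi_{ab}\ge\psi(2Kr)\ge\kappa/\e$ and $|\cC|\ge\frac12$, in both cases
\[
\int_\cC\psi_{ab}\,p\cdot(v_b-v_a)\,db\le-\frac{\kappa}{8\e}|v_*|^2+C\e\kappa r^2 .
\]
Altogether, the left side of \eqref{sub} is at most $-4c_0\kappa|z_*|^2+C\e\kappa r^2$. This is negative for small $\e$, which we now fix.

Lemma \ref{lem:max} gives $h\le Cr(\mu\tau)^{1/\beta}$. As $E_*(r)\le c_*\gamma(r)^{2\beta-1}r^{2+\beta}$, this is at most $\delta^2/2$ when $c_*$ is small. Choosing $z_*=z_a(t_2)$ for each $a$, we obtain $H(t_2)\le k(t_2)+\delta^2/2$. By maximality, $t_2=t_1+\tau$.
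\end{proof}

\subsection{Proof of Proposition \ref{prop:ub}}
(i) Let $P_\infty:=\sup_tP(t)\le\infty$, and let $r_0>M_0+2$ be a large universal number. We may assume $P_\infty>Kr_0$. Call $r\in[r_0,P_\infty/K)$ \emph{good} if $\psi(2Kr)\ge r^{-5/2}$. Let $t_r$ be the first time at which $P=r$, and put
\[
G(t):=\int_0^t\sqrt{E}\,\|v\|_2\,ds .
\]

\smallskip\noindent\emph{Step 1: $G(t_r)\ge c_2r^2$ for good $r$, with $c_2>0$ universal.}
For good $r$ we have $\gamma(r)\ge cr^{-5/2}$, so $E_*(r)\ge cr^{-15/2}\ge r^{-8}$. Since $P_\infty>Kr$, Lemma \ref{lem:trap} forces $E(t_r)>r^{-8}$. We can therefore divide $[0,t_r]$ into at most $C\log r$ intervals $[t_1,t_2]$, each contained in some $J_j$ with $E_j>r^{-8}$. On such an interval $\|v\|_2^2\le r^{5/2}\cD$. Lemma \ref{lem:virial} with $\omega=1$ gives
\begin{equation}\label{window}
E_j(t_2-t_1)\le Cr^{5/2}+CE_j^{-1/2}\le Cr^4 .
\end{equation}

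We use the particle energy of Shu and Tadmor \cite{ST20,ST21},
\[
e_a:=\tfrac12|v_a|^2+U_a,\qquad U_a:=\int W(\eta_{ab})\,db .
\]
It satisfies $e_a\ge2c_0|z_a|^2$ and $\int e_a\,da\le2E$. On $[0,t_r]$ we also have $|U_{ab}|\le2\Lambda r|\eta_{ab}|$. Since $\int v_b\,db=0$,
\[
\dot U_a-F_a\cdot v_a=-\int(\nabla W(\eta_{ab})-\nabla W(\eta_a))\cdot v_b\,db\le\Lambda\|\eta\|_2\|v\|_2 .
\]
Let $k:=c_0r^2/2$, $\cC(t):=\{e\le k\}$ and $\ell=1$. On $[t_1,t_2]$ we may take $\mu=2E_j/k$. Suppose that $e_a>2k$. If $b\in\cC$ and $|\eta_{ab}|\le1$, then
\[
v_a\cdot(v_b-v_a)\le\tfrac12|v_b|^2-\tfrac12|v_a|^2\le-k+2\Lambda r\le0 .
\]
If $|\eta_{ab}|>1$, then $\psi_{ab}\,v_a\cdot(v_b-v_a)\le\frac14\psi(1)|v_b|^2$. Hence $v_a\cdot\cA_a+\dot U_a\le C_2\dot G$ for a universal $C_2$.

Put $\bar e(t):=\max\{2k,\max_ae_a(t)\}$. Lemma \ref{lem:max} applies to $h_a=e_a-\bar e(t_1)-C_2(G(t)-G(t_1))$. Together with \eqref{window}, it gives
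\[
\bar e(t_2)\le\bar e(t_1)+C_2(G(t_2)-G(t_1))+Cr^{1+2/\beta}.
\]
We sum over the intervals, using $\bar e(0)=2k$, $\bar e(t_r)\ge4k$ and $\beta\ge5/2$. The result is
\[
c_0r^2\le C_2G(t_r)+Cr^{9/5}\log r ,
\]
which proves Step 1 when $r_0$ is large.

\smallskip\noindent\emph{Step 2: The tail condition.}
Let $\omega(t):=\min\{1,\psi(2\max_{s\le t}P(s))\}$. This function is nonincreasing, and $\omega\|v\|_2^2\le\cD$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:virial},
\[
\int_0^\infty\omega\dot G\,dt\le\sum_j\Big(E_j\int_{J_j}\omega\,dt\Big)^{1/2}\Big(\int_{J_j}\cD\,dt\Big)^{1/2}\le C\sum_jE_j^{1-\alpha/4}\le C .
\]
If $r$ is good, then $G$ reaches the value $c_2r^2$ no later than $t_r$. At that moment $\omega\ge\min\{1,\psi(2r)\}\ge c\,\psi(2Kr)$. The substitution $G(t)=c_2r^2$ thus gives
\[
\int_{\{r\text{ good}\}}r\psi(2Kr)\,dr\le C .
\]
The remaining $r\in[r_0,P_\infty/K)$ contribute at most $\int_1^\infty r^{-3/2}\,dr$. Hence $\int_{r_0}^{P_\infty/K}r\psi(2Kr)\,dr\le C$, and \eqref{tail} yields a universal bound $P_\infty\le\overline P$.

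\medskip\noindent
(ii) By (i), $\|v\|_2^2\le C\cD$. Lemma \ref{lem:virial} with $\omega=1$ shows that $J_j$ has length at most $CE_j^{-\alpha/2}$. If $t\in J_j$, then $[0,t]\subset J_0\cup\dots\cup J_j$. So $t\le C(j+1)$ if $\alpha=0$, and $t\le CE_j^{-\alpha/2}$ if $\alpha>0$. Since $E(t)\le E_j$, this proves (ii).

\medskip\noindent
(iii) Let $\varrho_n:=2^{-n}\overline P$. By (ii) there are times $s_n$, depending only on $n$ and universal constants, with $E(s_n)\le E_*(\varrho_n)$. Define
\begin{equation}\label{times}
\tau_0:=0,\qquad \tau_{n+1}:=\max\{\tau_n,s_n\}+C_*/\gamma(\varrho_n).
\end{equation}
By Lemma \ref{lem:trap} and induction, $P\le\varrho_n$ on $[\tau_n,\infty)$. \qed

\begin{remark}\label{rem:noncompact}
If $\inf\psi>0$, the proof of (ii) does not need (i) and involves only $L^2$ norms. In that case Theorem \ref{thm1}(ii) also holds without compact support, provided $\eta\in C^2([0,\infty);L^2(\rho_0))$ is an injective flow and \eqref{lagr} holds in $L^2(\rho_0)$. The constant then depends on the data only through a bound on $E(0)$.
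\end{remark}

\section{Dynamics with \texorpdfstring{$(\lambda,\Lambda)$}{(lambda,Lambda)}-convex interaction potential}\label{sec:convex}

We now derive the rates in $L^\infty$ and the matching lower bound.

\begin{proposition}\label{prop:rates}
Assume the hypotheses of Theorem \ref{thm1}.
\begin{itemize}
\item[(i)] If $\alpha=0$, then $P(t)\le Ce^{-ct}$.
\item[(ii)] If $0<\alpha<3$ and \eqref{lower} holds, then
\[
R(t)\le C(1+t)^{-1/\alpha},\qquad V(t)\le C(1+t)^{-1-1/\alpha},\qquad \liminf_{t\to\infty}t^{1/\alpha}\|\eta(t)\|_2>0 .
\]
\end{itemize}
\end{proposition}

\subsection{Bounded communication weights}

\begin{proof}[Proof of Proposition \ref{prop:rates}(i)]
For $\alpha=0$ we have $\gamma(\varrho_n)\ge c$, so $E_*(\varrho_n)\ge c2^{-(2+\beta)n}$. Since $E$ decays exponentially, we may take $s_n=C(n+1)$ in \eqref{times}. Then $\tau_n$ grows at most linearly in $n$, and $P\le2^{-n}\overline P$ on $[\tau_n,\infty)$.
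\end{proof}

\subsection{Singular communication weights}
In this subsection $0<\alpha<3$ and \eqref{lower} holds. When $R$ is small, velocities relax in a time of order $R^\alpha$, while positions change in a time of order $R^{-\alpha}$. The next two lemmas make this separation precise.

\begin{lemma}\label{lem:slow}
There is a universal $t_0\ge2$ such that
\begin{equation}\label{slow}
V\le CR^{1+\alpha},\qquad \Big|\frac d{dt}R^{-\alpha}\Big|\le C\qquad\text{a.e.\ on }[t_0-2,\infty).
\end{equation}
Moreover, if $t\ge t_0$, $R=R(t)$ and $s\in[t-1,t]$, then
\begin{gather}
R/2\le R(s)\le2R\le\tfrac12,\qquad \|\eta(s)-\eta(t)\|_\infty\le CR^{1+\alpha},\label{frozen}\\
\|v(s)\|_2^2\le CR^\alpha\|\eta(t)\|_{2+\alpha}^{2+\alpha}+CR^{2+3\alpha}.\label{vL2}
\end{gather}
\end{lemma}

\begin{proof}
Take $\theta=|v|^{p-2}v$ in \eqref{weak}, with $p\ge2$. Then $\theta_{ab}\cdot v_{ab}\ge0$ and $\frac12\iint\theta_{ab}\cdot v_{ab}\,da\,db=\|v\|_p^p$. Hence
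\[
\frac d{dt}\|v\|_p\le2\Lambda R-\psi(2R)\|v\|_p\qquad\text{a.e.}
\]
We integrate in time and let $p\to\infty$. Put $A_0:=2^{-\alpha}A$. By Proposition \ref{prop:ub}(iii), after a universal time we have $R\le\frac14$ and $A_0R^{-\alpha}\ge4\Lambda+2$. From then on,
\[
\dot V\le2\Lambda R-A_0R^{-\alpha}V,\qquad |\dot R|\le V\qquad\text{a.e.}
\]
On the set $\{V\ge R\}$ these inequalities give $\dot V-\dot R\le0$ and $\frac d{dt}V^\alpha\le-\alpha A_0/2$. Since $R>0$ and $V\le C$, the inequality $V\le R$ is reached within a universal time and persists afterwards.

From that time on, $Y:=V/R^{1+\alpha}$ satisfies $Y\le R^{-\alpha}$ and
\[
\dot Y\le R^{-\alpha}(2\Lambda+4-A_0Y).
\]
Thus $\dot Y\le-A_0Y^2/2$ whenever $Y\ge(4\Lambda+8)/A_0$. After a further universal time, $Y$ stays below this value. This proves \eqref{slow}. After increasing $t_0$, it also gives \eqref{frozen} on all of $[t-2,t]$.

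Next, by \eqref{weak}, Young's inequality and \eqref{lower}, on $[t-2,t]$ we have
\begin{align*}
\frac d{ds}\|v\|_2^2&\le-2\cD+\Lambda\iint|\eta_{ab}||v_{ab}|\,da\,db\le-\cD+C\iint|\eta_{ab}|^{2+\alpha}\,da\,db\\
&\le-cR^{-\alpha}\|v\|_2^2+C\|\eta(t)\|_{2+\alpha}^{2+\alpha}+CR^{2+2\alpha}.
\end{align*}
Gr\"onwall's inequality gives \eqref{vL2}, because $\|v(t-2)\|_2^2\le CR^{2+2\alpha}$ and $e^{-cR^{-\alpha}}\le CR^\alpha$.
\end{proof}

If most of the mass lies close to the center, every particle approximately obeys a first-order law of motion.

\begin{lemma}\label{lem:over}
For each $\e\in(0,1)$ there are $\delta>0$ and $t_\e\ge t_0$, depending only on $\e$ and universal constants, with the following property. If $t\ge t_\e$ and $\|\eta(t)\|_2\le\delta R(t)$, then for each $a\in\Omega$ there is $m_a\in[1/B,2/A]$ such that, at time $t$,
\begin{equation}\label{over}
\big|v_a+m_a|\eta_a|^\alpha\nabla W(\eta_a)\big|\le\e R^{1+\alpha}.
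\end{equation}
\end{lemma}

\begin{proof}
Write $R=R(t)$ and fix a unit vector $n$. For $s\in[t-1,t]$ define
\[
\phi(x):=\max_{1/B\le m\le2/A}\big(-m|x|^\alpha\,n\cdot\nabla W(x)\big),\qquad f_a(s):=n\cdot v_a(s)-\phi(\eta_a(s)).
\]
On $\{|x|\le2R\}$ the function $\phi$ is Lipschitz with constant $L=CR^\alpha$, and $|\phi(x)|\le C|x|^{1+\alpha}$. By Lemma \ref{lem:slow}, $|f|\le C_3R^{1+\alpha}$ with $C_3$ universal.

For a small $\nu>0$, let
\[
\cC(s):=\{b:|\eta_b|\le\nu R,\ |v_b|\le\nu R^{1+\alpha}\}.
\]
By \eqref{frozen}, \eqref{vL2} and Chebyshev's inequality, its complement has mass at most
\[
\mu:=C\nu^{-2}(\delta^2+R^\alpha).
\]
We choose $\nu$ small in terms of $\e$, and then $\delta$ small and $t_\e$ large. By Proposition \ref{prop:ub}(iii), this makes $R$ and $\mu$ as small as we wish. In particular $\mu\le\frac12$, and $f\le\frac\e2R^{1+\alpha}$ on $\cC(s)$. We take $\ell=4R$, so that no pair has $|\eta_{ab}|>\ell$.

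Suppose that $f_a(s)>\frac\e2R^{1+\alpha}$, and let $\Gamma_a:=\int_\cC\psi_{ab}\,db<\infty$. By \eqref{upper} and \eqref{lower},
\[
\frac1B(|\eta_a|-\nu R)_+^\alpha\le\frac1{\Gamma_a}\le\frac2A(|\eta_a|+\nu R)^\alpha .
\]
Thus $\Gamma_a\ge c_3R^{-\alpha}$ with $c_3$ universal. Also, $1/\Gamma_a$ differs from $m|\eta_a|^\alpha$ by at most $C\nu^{\min\{1,\alpha\}}R^\alpha$ for some $m\in[1/B,2/A]$. In addition,
\[
|F_a-\nabla W(\eta_a)|\le C(\delta+R^\alpha)R,\qquad \Big|\frac d{ds}\phi(\eta_a)\Big|\le CR^{1+2\alpha}.
\]
With our choice of parameters, these bounds give
\begin{align*}
n\cdot\cA_a-\frac d{ds}\phi(\eta_a)&\le\Gamma_a\Big(-n\cdot v_a-\frac{n\cdot F_a}{\Gamma_a}+\nu R^{1+\alpha}\Big)+CR^{1+2\alpha}\\
&\le\Gamma_a\Big(-f_a+C\big(\nu^{\min\{1,\alpha\}}+\delta+R^\alpha\big)R^{1+\alpha}\Big)\le-\frac{c_3\e}4R .
\end{align*}

Let $T:=4C_3R^\alpha/(c_3\e)$, which is at most $1$ for large $t_\e$. On $[t-T,t]$, the function
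\[
h_a(s):=f_a(s)-\frac\e2R^{1+\alpha}-\frac{c_3\e}4R\,(t-s)
\]
satisfies the hypotheses of Lemma \ref{lem:max}. Hence
\[
h_a(t)\le CR^\alpha(R^{\beta-\alpha}\mu T)^{1/\beta}\le C(\mu/\e)^{1/\beta}R^{1+\alpha}\le\frac\e2R^{1+\alpha}.
\]
So $n\cdot v_a\le\phi(\eta_a)+\e R^{1+\alpha}$ at time $t$, for every unit vector $n$. As a function of $n$, $\phi(\eta_a)$ is the support function of the segment $\{-m|\eta_a|^\alpha\nabla W(\eta_a):1/B\le m\le2/A\}$. This proves \eqref{over}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rates}(ii)]
\emph{Step 1: Upper bounds.}
We apply Lemma \ref{lem:over} with $\e=\frac12\min\{1,\lambda/B\}$. Let $t\ge t_\e$ be a point of differentiability of $R$. Suppose first that $\|\eta\|_2\le\delta R$, and choose $a$ with $|\eta_a|=R$. Then \eqref{over} gives
\[
R\dot R=\eta_a\cdot v_a\le-\frac{\lambda}{2B}R^{2+\alpha},\qquad\text{so that}\qquad \frac d{dt}R^{-\alpha}\ge c .
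\]
If instead $\|\eta\|_2>\delta R$, then $R^{-\alpha}\ge ct$ by Proposition \ref{prop:ub}(ii). With the same $c$ in both cases, the function $(c(t-t_\e)-R^{-\alpha})_+$ is nonincreasing on $[t_\e,\infty)$, and it vanishes at $t_\e$. Hence $R^{-\alpha}\ge c(t-t_\e)$. Together with \eqref{slow} and $P\le C$, this proves both upper bounds.

\smallskip\noindent\emph{Step 2: The lower bound.}
In this step the constants may depend on the solution. Introduce the self-similar variables
\[
\xi:=t^{1/\alpha}\eta,\qquad \zeta:=t^{1+1/\alpha}v,\qquad\text{so that}\qquad t\dot\xi=\xi/\alpha+\zeta .
\]
By \eqref{slow} and Step 1, there is $c_4>0$ with $c_4\le\|\xi\|_\infty\le C$ for large $t$. We have to exclude that almost all of the mass collapses faster than the support.

Estimates \eqref{vL2} and \eqref{over} provide a constant $C_4$, independent of $\e$, such that for large $t$
\begin{gather}
\|\zeta\|_2^2\le C_4\int|\xi_a|^{2+\alpha}\,da+\frac{C_4}t,\label{zeta1}\\
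|\zeta_a|\le C_4|\xi_a|^{1+\alpha}+C_4\e\qquad\text{if $t\ge t_\e$ and }\|\xi\|_2\le\delta_1:=c_4\delta .\label{zeta2}
\end{gather}
Fix $r\in(0,c_4)$ with $C_4r^\alpha\le\frac14\min\{\alpha^{-1},\alpha^{-2}\}$, and then fix $\e$ with $C_4\e\le r/(4\alpha)$. Let $t_*\ge t_\e$ be large and put
\[
S(t):=\{a:|\xi_a(t)|>r\}.
\]
If $t\ge t_*$, $\|\xi\|_2\le\delta_1$ and $|\xi_a|=r$, then \eqref{zeta2} gives $t\frac d{dt}|\xi_a|\ge r/(2\alpha)>0$. Thus $S(t)$ is nondecreasing on every subinterval of $[t_*,\infty)$ on which $\|\xi\|_2\le\delta_1$.

Suppose that $t>t_*$ and $\|\xi(t)\|_2<\delta_1$. Let $t_1\in[t_*,t)$ be minimal such that $\|\xi\|_2<\delta_1$ on $(t_1,t]$. Then
\[
\|\xi(t)\|_2^2\ge r^2|S(t_1)| .
\]
The set $S(t_*)$ is nonempty and relatively open in $\Omega$, so $|S(t_*)|>0$. If $t_1>t_*$, then at time $t_1$ we have $\|\xi\|_2=\delta_1$ and $\lal\xi,\xi/\alpha+\zeta\ral\le0$. Hence $\|\zeta\|_2\ge\delta_1/\alpha$, and \eqref{zeta1} gives
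\[
\frac{\delta_1^2}{\alpha^2}\le C_4r^\alpha\delta_1^2+C|S(t_1)|+\frac{C_4}{t_*}\le\frac{\delta_1^2}{2\alpha^2}+C|S(t_1)| ,
\]
provided $t_*$ is large. In either case $|S(t_1)|$ has a positive lower bound independent of $t$. Therefore $\liminf_{t\to\infty}\|\xi(t)\|_2>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:proof1}
We return to Eulerian variables through \eqref{euler}. The $L^\infty$ convergence and part (ii) follow from Proposition \ref{prop:ub} and \eqref{energy}. Part (i) and the upper bounds in (iii) follow from Proposition \ref{prop:rates}. The same proposition gives $\liminf t^{1/\alpha}\|\eta\|_1>0$, since $\|\eta\|_1\ge\|\eta\|_2^2/R$. Finally,
\[
\|\eta(t)\|_1\le\int_t^\infty\|v(s)\|_1\,ds ,
\]
so $\|v(t)\|_1$ cannot be $o(t^{-1-1/\alpha})$. \qed

\subsection{Proof of Theorem \ref{thm2}}
The particles stay on a line, so we may take $d=1$. We work in the centered frame. Up to the first collision, the energy identity gives
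\[
\|\eta\|_2^2+\|v\|_2^2=2E\le2E(0)\le\frac1{12}.
\]
We control inverse distances by the dissipation, as in \cite{CCMP}. Since $\psi(r)\ge r^{-3}$ for all $r>0$, we have $\big|\frac d{dt}|\eta_{ab}|^{-1/2}\big|^2\le\frac14\psi_{ab}|v_{ab}|^2$. Therefore
\begin{equation}\label{rod}
\iint_{a\ne b}\Big(|\eta_{ab}(t)|^{-1/2}-|\eta_{ab}(0)|^{-1/2}\Big)^2da\,db\le\frac t2\int_0^t\cD\,ds\le t .
\end{equation}
For fixed $N$ this excludes collisions. The solution is thus global and classical, and it preserves the order of the particles.

Fix $t$. For $s\in(0,1)$, let $X_N(s)$ be the position at time $t$ of the particle with index $\lceil Ns\rceil$. These functions are nondecreasing and bounded in $L^2(0,1)$, hence locally uniformly bounded. By Helly's theorem, every subsequence has a further subsequence converging pointwise to a nondecreasing function $X$. Fatou's lemma and \eqref{rod} give
\[
\int_0^1\!\!\int_0^1\Big(|X(s)-X(s')|^{-1/2}-|s-s'|^{-1/2}\Big)^2ds'\,ds\le t .
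\]
If $X'(s)$ exists and differs from $1$, the inner integrand is at least a positive multiple of $|s-s'|^{-1}$ near $s$, and the inner integral diverges. So $X'=1$ a.e. By monotonicity, $|X(s)-X(s')|\ge|s-s'|$. Along the subsequence, Fatou's lemma now yields
\[
\liminf_{N\to\infty}\|X_N\|_{L^2(0,1)}^2=\liminf_{N\to\infty}\frac12\int_0^1\!\!\int_0^1|X_N(s)-X_N(s')|^2\,ds'\,ds\ge\frac1{12}.
\]
This matches the upper bound given by the energy. \qed

\section{One-dimensional dynamics with Coulomb--quadratic potential}\label{sec:coulomb}

We now assume the hypotheses of Theorem \ref{thm3}. We work in the centered frame, and constants may depend on the solution. We use the perturbation variables of \cite{CCKT}. Let
\[
\Psi(x):=\int_0^x\psi(|y|)\,dy,\qquad s_a:=2\rho_0((-\infty,a])-1 .
\]
The map $a\mapsto s_a$ is continuous, is injective on $\Omega$ outside a countable set, and pushes $\rho_0$ forward to $\rho_\infty=\frac12\mathbf 1_{[-1,1]}$. Define
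\[
\tilde\eta_a:=\eta_a-s_a,\qquad N_a:=\int\big(\Psi(\eta_{ab})-\Psi(s_{ab})\big)\,db,\qquad \tilde\omega_a:=v_a+N_a .
\]
The flow preserves order, so $F_a=\tilde\eta_a$. Since $u$ is Lipschitz and $r\psi(r)\le\Psi(r)$, the quantity $\psi_{ab}v_{ab}$ is bounded on bounded time intervals. We may therefore differentiate $N_a$ under the integral, and \eqref{lagr} becomes
\begin{equation}\label{pert}
\pa_t\tilde\eta_a=\tilde\omega_a-N_a,\qquad \pa_t\tilde\omega_a=-\tilde\eta_a .
\end{equation}
The time-integrated form of \eqref{pert} holds for a.e.\ $a$, and hence for all $a\in\Omega$ by continuity.

The next proposition shows that $N$ acts like a bounded and coercive linear operator, even though $\psi$ is unbounded.

\begin{proposition}\label{prop:N}
There are $C,c>0$ such that, for all $t\ge0$:
\begin{itemize}
\item[(i)] $\|N\|_2\le C\|\tilde\eta\|_2$ and $\lal N,\tilde\eta\ral\ge c\|\tilde\eta\|_2^2$;
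\item[(ii)] $N_a=k_a\tilde\eta_a+g_a$ for every $a\in\Omega$, where $c\le k_a\le C$ and $|g_a|\le C\|\tilde\eta\|_2^{1/2}$.
\end{itemize}
\end{proposition}

\subsection{Estimates for the alignment term}

\begin{proof}[Proof of Proposition \ref{prop:N}]
\emph{Step 1: The support is bounded.}
This is \cite[Proposition 3.1(ii)]{CCKT}; we include a short proof. Let $a_\pm$ be the endpoints of $\Omega$, and set
\[
X:=\eta_{a_+}-\eta_{a_-},\qquad Y:=\dot X+\int\big(\Psi(\eta_{a_+}-\eta_b)+\Psi(\eta_b-\eta_{a_-})\big)\,db .
\]
Then $X>0$, $\dot Y=2-X$ and $Y-2\Psi(X)\le\dot X\le Y$. It follows that $Y-\min\{X,2\}$ has nonpositive derivative a.e.\ on the set where it exceeds $2\Psi(2)+2$. So $Y$ is bounded above. On each maximal interval where $X>2$, the quantity $(X-2)^2+Y^2$ is nonincreasing. At the left endpoint of such an interval, either $t=0$, or $X=2$ and $Y\ge\dot X\ge0$. Hence $X$ is bounded, and $\|\tilde\eta(t)\|_\infty\le M$ for some constant $M$.

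From now on, only the truncated weight $\bar\psi(x):=\psi(|x|)\mathbf 1_{|x|\le2+2M}$ enters, and $\bar\psi\in L^1(\R)$.

\smallskip\noindent\emph{Step 2: The upper bound in $L^2$.}
Regard $\tilde\eta$ and $N$ as functions of $s\in[-1,1]$. Since $|\tilde\eta(s)-\tilde\eta(s')|\le2\max\{|\tilde\eta(s)|,|\tilde\eta(s')|\}$,
\[
|N(s)|\le\frac12\int_{-1}^1\Big(\int_{|y|\le2|\tilde\eta(s)|}+\int_{|y|\le2|\tilde\eta(s')|}\Big)\bar\psi(s-s'+y)\,dy\,ds' .
\]
We multiply by a nonnegative $f\in L^2(-1,1)$, extended by zero, and integrate in $s$. With $\mathcal M$ the Hardy--Littlewood maximal operator, Fubini's theorem gives
\[
\int_{-1}^1f|N|\,ds\le2\|\bar\psi\|_{L^1}\int_{-1}^1f|\tilde\eta|\,ds+2\int_{-1}^1|\tilde\eta(s')|\,\mathcal M(\bar\psi\star f)(s')\,ds' .
\]
Both $\mathcal M$ and convolution with $\bar\psi$ are bounded on $L^2(\R)$. By duality, $\|N\|_2\le C\|\tilde\eta\|_2$.

\smallskip\noindent\emph{Step 3: Coercivity.}
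Choose $r\in(0,1]$ with $\psi(2r)>0$. For $|x|\le r$ and $|y|\le2M$,
\begin{equation}\label{coer}
(\Psi(x+y)-\Psi(x))\,y\ge\psi(2r)\min\{|y|,r\}\,|y|\ge cy^2 .
\end{equation}
For all other $x$ the left side is nonnegative. Since $\Psi$ is odd,
\[
\lal N,\tilde\eta\ral=\frac12\iint\big(\Psi(s_{ab}+\tilde\eta_{ab})-\Psi(s_{ab})\big)\tilde\eta_{ab}\,da\,db\ge c\iint_{|s_{ab}|\le r}|\tilde\eta_{ab}|^2\,da\,db .
\]
Divide $[-1,1]$ into finitely many equal intervals of length at most $r/2$. Join any two points by a chain with one point in each intermediate interval, and average the triangle inequality over the intermediate points. This shows that the last integral is at least $c\iint|\tilde\eta_{ab}|^2\,da\,db$. As $\int\tilde\eta_a\,da=0$, part (i) follows.

\smallskip\noindent\emph{Step 4: The pointwise decomposition.}
Define $k_a$ and $g_a$ by
\[
k_a\tilde\eta_a:=\int\big(\Psi(s_{ab}+\tilde\eta_a)-\Psi(s_{ab})\big)\,db,\qquad g_a:=\int\big(\Psi(\eta_a-\eta_b)-\Psi(\eta_a-s_b)\big)\,db ,
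\]
with $k_a:=1$ if $\tilde\eta_a=0$. If $\tilde\eta_a\ne0$, Fubini's theorem gives $k_a\le\frac12\|\bar\psi\|_{L^1}$. Also, \eqref{coer} gives $k_a\ge c$, because $|\{b:|s_{ab}|\le r\}|\ge r/2$.

Let $\Phi$ and $\Phi_\infty$ be the distribution functions of $\rho(t)$ and $\rho_\infty$. Integration by parts yields
\[
|g_a|\le\|\bar\psi\|_{L^1}\|\Phi-\Phi_\infty\|_{L^\infty}.
\]
The function $\Phi$ is nondecreasing and $\Phi_\infty$ is $\frac12$-Lipschitz. A gap of height $h$ between their graphs therefore encloses an area of at least $h^2$. Hence
\[
\|\Phi-\Phi_\infty\|_{L^\infty}^2\le\|\Phi-\Phi_\infty\|_{L^1}\le\|\tilde\eta\|_1\le\|\tilde\eta\|_2 ,
\]
which proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
For a small $\e>0$, the quantity
\[
\mathcal L_a:=\tfrac12\tilde\eta_a^2+\tfrac12\tilde\omega_a^2-\e\tilde\eta_a\tilde\omega_a
\]
is comparable to $\tilde\eta_a^2+\tilde\omega_a^2$. By \eqref{pert},
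\begin{equation}\label{lyap}
\pa_t\mathcal L_a=-N_a\tilde\eta_a-\e\tilde\omega_a^2+\e N_a\tilde\omega_a+\e\tilde\eta_a^2 .
\end{equation}
We first integrate in $a$. For small $\e$, Proposition \ref{prop:N}(i) and Young's inequality give
\[
\frac d{dt}\int\mathcal L_a\,da\le-c\int\mathcal L_a\,da .
\]
So $\|\tilde\eta\|_2$ decays exponentially. Next we insert Proposition \ref{prop:N}(ii) into \eqref{lyap}. For small $\e$ this gives, uniformly in $a$,
\[
\pa_t\mathcal L_a\le-c\mathcal L_a+Cg_a^2\le-c\mathcal L_a+C\|\tilde\eta\|_2 .
\]
Hence $\|\tilde\eta\|_\infty$ and $\|\tilde\omega\|_\infty$ decay exponentially. The same is true of $\|v\|_\infty$, since $v_a=\tilde\omega_a-k_a\tilde\eta_a-g_a$. Finally, the coupling $(\eta,s)\#\rho_0$ shows that $\rd_\infty(\rho(t),\rho_\infty)\le\|\tilde\eta(t)\|_\infty$. \qed

\end{document}
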